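\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\ff}{\mathfrak f}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
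\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\title[A Lefschetz formula and Reeb orbits]{A Lefschetz formula and closed Reeb orbits on prequantization bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count closed Reeb orbits on prequantization circle bundles
$(M,\xi)\to(B,\omega)$ over positive monotone bases, with no assumption
on the Conley--Zehnder or mean indices of the orbits.
When $B$ is simply connected and $\pi_1(M)$ has at least four elements,
every nondegenerate supporting contact form has at least $|\chi(B)|$
simple closed Reeb orbits.
If $H_{\mathrm{odd}}(B;\Q)=0$, this proves the nondegenerate case of the
multiplicity conjecture for all but three of the bundles obtained by
rescaling $\omega$.
The bound follows from an exact formula of Lefschetz type for Reeb flows
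with finitely many simple closed orbits.
The proof compares the free homotopy classes of the iterated fiber in two
ways, through the circle action and through the Smith inequality.
It requires neither a Liouville filling nor a condition on the quantum
homology of $B$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

This paper concerns the least number of closed orbits of a Reeb flow on a
prequantization circle bundle.

Let $\alpha$ be a contact form on a closed manifold $M^{2n+1}$, with Reeb
vector field $R_\alpha$. We identify closed Reeb orbits that differ by a
time translation. We write $\cA(\gamma)$ for the period of a closed orbit
$\gamma$, $\gamma^\ell$ for its $\ell$th iterate, and $\Spec(\alpha)$ for
the set of all periods. An orbit is \emph{simple} if it is embedded.
Let $P_\gamma$ be the linearized return map of $\gamma$ on $\ker\alpha$.
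The form $\alpha$ is \emph{nondegenerate} if $\det(I-P_\gamma)\ne0$ for
every closed orbit, simple or not. We then put
\[
 \varepsilon(\gamma)=\operatorname{sign}\det(I-P_\gamma).
\]
An orbit is \emph{good} if it has the same sign as its underlying simple
orbit, and \emph{bad} otherwise.

Let $(B^{2n},\omega)$ be a closed connected integral symplectic manifold.
A \emph{prequantization bundle} over $B$ is a principal $\R/\Z$-bundle
$\pi:M\to B$ with a connection form $\beta$ such that
$d\beta=\pi^*\omega$. It carries the contact structure $\xi=\ker\beta$.
The forms \emph{supporting} $\xi$ are the forms $f\beta$ with $f>0$.
Denote the Euler characteristic of $B$ by $\chi(B)$ and the sum of its
rational Betti numbers by $b(B)$. The central problem is the following;
see \cite[Conjecture~1.1]{Liu26} and \cite{Xie26}.

\begin{conjecture*}
Every contact form supporting $\xi$ has at least $b(B)$ simple closed Reeb
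orbits.
\end{conjecture*}

For the Hopf fibration, this is the classical conjecture on closed
characteristics of star-shaped hypersurfaces. The conjecture is known for
$n=1$; see \cite{CGH16} and \cite[Remark~1.2]{Liu26}.

In higher dimensions, the bound has been reached under restrictions on the
indices of the closed orbits. One such restriction is convexity or
dynamical convexity; see \cite{LZ02,GK16,AbM17} for nondegenerate forms and
\cite{CGG24} for arbitrary forms on the sphere.
A much weaker one asks that all mean indices be nonzero and that the
Conley--Zehnder indices of good orbits omit a few values.
Under hypotheses of this kind, and for $H_{\mathrm{odd}}(B;\Q)=0$, the
nondegenerate case was proved by Ginzburg, G\"urel, and Macarini
\cite{GGM18}, Duan, Liu, Long, and Wang \cite{DLLW24}, Abreu and Macarini
\cite{AbM26}, and Xie \cite{Xie26}; see also \cite{Liu26}.
On the sphere, Fan and Zhao \cite{FZ26} assume instead that the mean
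indices have absolute value at least one.

These hypotheses control the error terms in the Morse relations. They
cannot be checked without knowing all closed orbits of the flow, and little
is known without them. For instance, it is open whether a nondegenerate
Reeb flow on a standard sphere of dimension at least five must have a
third simple closed orbit \cite[Section~1.1]{CGG26b}.

In this paper we remove all index hypotheses, for every simply connected
monotone base, once the fiber has order at least four in $\pi_1(M)$.
We do so by showing that the error terms are the same in different free
homotopy classes.

\subsection{Main results}

Let $\pi:(M^{2n+1},\xi)\to(B^{2n},\omega)$, $n\ge1$, be a prequantization
bundle. Throughout, we assume that its Euler class is $-he$, where $h$ is a
positive integer and $e\in H^2(B;\Z)$ satisfies
\begin{equation}\label{eq:standing}
 e(\pi_2(B))=\Z,\qquad
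 c_1(TB)|_{\pi_2(B)}=c_B\,e|_{\pi_2(B)},\qquad c_B\ge1.
\end{equation}
Thus $B$ is spherically positive monotone with minimal Chern number $c_B$,
and the class $\ff\in\pi_1(M)$ of the fiber has order $h$.
If $B$ is simply connected, \eqref{eq:standing} says only that $B$ is
positive monotone, and then $\pi_1(M)\cong\Z/h$.

Let $\alpha$ be a nondegenerate supporting form with finitely many simple
closed orbits. For $0<m<h$, consider the series
\[
 \sum_{\gamma}\varepsilon(\gamma)\,\cA(\gamma)^{-s},
\]
taken over the good closed orbits in the free homotopy class $\ff^m$.
It is a finite combination of Hurwitz zeta functions, so it extends
meromorphically to $s=0$. Let $\eta_\alpha(m)$ be its value there. This is
a finite weighted count of simple orbits, written out in
\eqref{eq:eta-explicit}. Our first theorem shows that it does not depend on
$\alpha$.

\begin{theorem}\label{thm:formula}
Assume \eqref{eq:standing}. Let $\alpha$ be a nondegenerate contact form
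supporting $\xi$ with finitely many simple closed Reeb orbits.
Let $0<m<h$, and suppose that some prime factor of $h$ does not divide $m$.
Then the following hold.
\begin{enumerate}
\item Every good closed orbit in the class $\ff^m$ has nonzero mean index.
\item We have
\begin{equation}\label{eq:formula}
 \eta_\alpha(m)=\Bigl(\frac12-\frac mh\Bigr)\chi(B).
\end{equation}
\end{enumerate}
\end{theorem}

In (i), the mean index of $\gamma$ is $1/h$ times that of the contractible
orbit $\gamma^h$.

\begin{remark}
If $B$ is simply connected and $h\in\{4,6\}$, the case $m=1$ of
\eqref{eq:formula} reads
\[
 \sum_{\substack{\gamma\text{ simple}\\ [\gamma]=\ff}}\varepsilon(\gamma)
 -\sum_{\substack{\gamma\text{ simple}\\ [\gamma]=\ff^{-1}}}\varepsilon(\gamma)
 =\chi(B).
\]
No such formula holds for general nonsingular vector fields, whose closed
orbits can be destroyed by plugs \cite{Wil66}. The known resonance
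relations (see \cite{HM15}) determine the leading term of the signed count
of orbits of index at most $y$. Formula \eqref{eq:formula} concerns the
constant term. It resembles Fried's Lefschetz formulas for flows
\cite{Fri87}, although we assume no hyperbolicity.
\end{remark}

\begin{remark}
Part (i) applies to $h=2$ and $B=\mathbb{CP}^n$. It shows that, on a
nondegenerate centrally symmetric star-shaped hypersurface with finitely
many closed characteristics, no symmetric closed characteristic has zero
mean index. For hypersurfaces in $\R^4$, see \cite{LLX26}.
\end{remark}

Our main application is the following bound.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing} with $h\ge4$. Every nondegenerate contact form
supporting $\xi$ has at least $|\chi(B)|$ simple closed Reeb orbits.
If it has finitely many, then at least $|\chi(B)|$ of them have an iterate
freely homotopic to the fiber.

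For $h=3$ the same statements hold with $|\chi(B)|/2$ in place of
$|\chi(B)|$, and they hold with $|\chi(B)|$ if there are no bad orbits.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $(B,\omega)$ be a closed simply connected positive monotone symplectic
manifold with $H_{\mathrm{odd}}(B;\Q)=0$, and let $(M,\xi)$ be a
prequantization bundle over it with $|\pi_1(M)|\ge4$. Then every
nondegenerate contact form supporting $\xi$ has at least $b(B)$ simple
closed Reeb orbits.
\end{corollary}

\begin{remark}
Rescaling $\omega$ produces one prequantization bundle for each $h\ge1$,
and Corollary~\ref{cor:main} covers all of them but three. Admissible bases
include all toric Fano manifolds, Grassmannians and flag manifolds, del
Pezzo surfaces, and Fano complete intersections of even complex dimension,
with their monotone forms. The bound is attained whenever $B$ has a
Hamiltonian circle action with isolated fixed points; see
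\cite[Section~5.4]{Xie26}.
\end{remark}

\begin{remark}
The closest earlier results are \cite[Theorems~1 and~2]{AbM26} and
\cite[Theorem~1.5]{Xie26}. The latter gives the bound $b(B)$ for
$H_{\mathrm{odd}}(B;\Q)=0$ and every $h$. It assumes that all good
contractible orbits have nonzero mean index and that their Conley--Zehnder
indices avoid $\pm j$ for some $j\not\equiv n\pmod 2$.
Theorem~\ref{thm:main} needs neither assumption.

We do not prove the whole conjecture. Our method gives no multiplicity
bound for $h\le2$: there is no admissible $m$ when $h=1$, and
\eqref{eq:formula} reads $0=0$ when $h=2$. In particular, the standard
sphere is not covered. We do not treat degenerate forms, and
$|\chi(B)|<b(B)$ when $B$ has odd rational homology.
\end{remark}

\subsection{Outline of the proofs}

Fix a prime $p$ dividing $h$. In Section~\ref{sec:prelim} we set up
filtered symplectic homology in the symplectization of $M$, for each class
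$\ff^m$. The \emph{defect} of an action interval measures how much local
homology cancels inside that interval.

Section~\ref{sec:comparison} relates the classes $\ff^m$ in two ways.
First, the circle action is a loop of symplectomorphisms of the
symplectization. It shows that the filtered homologies of any two classes
agree up to a bounded shift of the action. Loops were made to act on Floer
homology by Seidel \cite{Se97}; for this particular loop, see
\cite{Ri14,Ue19,BKK23}. Second, the Smith inequality of Seidel \cite{Se15}
and Shelukhin--Zhao \cite{SZ21} bounds the homology in a class from below
by the sum of the homologies in its $p$th roots.

In Section~\ref{sec:defect} we show that these two facts are compatible
only if the defect vanishes on average in every class $\ff^m$ with
$p\nmid m$. The idea of confronting the Smith inequality with an a priori
bound on a barcode is due to Shelukhin \cite{Sh22}, and \c{C}ineli,
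Ginzburg, and G\"urel brought it to Reeb flows \cite{CGG24,CGG26a}.
In those papers the bound comes from semisimplicity of quantum homology or
from the vanishing of symplectic homology. Here it comes from the circle
action, and long bars may remain. They occur equally often in the classes
being compared, so they drop out.

It follows that the signed numbers of good orbits of degree between $-y$
and $y$ in the classes $\ff^m$ and $\ff^{h-m}$ agree for almost all $y$.
In Section~\ref{sec:multiplicity} we average this equality over $y$ and
obtain Theorems~\ref{thm:formula} and~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on we assume \eqref{eq:standing} and fix a prime $p$ dividing $h$.

\subsection{Index conventions and iteration}\label{subsec:index}

Let $\widehat M\to B$ be the circle bundle with Euler class $-e$. Its fiber
is contractible in $\widehat M$, and $M=\widehat M/(\Z/h)$. This covering
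defines a homomorphism $w:\pi_1(M)\to\Z/h$ with $w(\ff)=1$. The class $\ff$
is central, and a loop in $M$ has contractible projection to $B$ exactly
when it represents a power of $\ff$.

Let $m\in\Z$, and let $\gamma$ be a loop in the class $\ff^m$. Choose a
homotopy from $\gamma$ to the $m$-fold fiber over a point $x\in B$.
Along that fiber $\xi$ is trivialized by $d\pi:\xi\to T_xB$, and we
transport this trivialization to $\gamma$. A cylinder joining two $m$-fold
fibers projects to a sphere of zero symplectic area, on which $c_1(TB)$
vanishes. Hence the homotopy class of the trivialization depends only on
$\gamma$ and $m$. For a nondegenerate closed orbit $\gamma$, let
$\mu_m(\gamma)\in\Z$ and $\hmu_m(\gamma)\in\R$ be its Conley--Zehnder and
mean indices in this trivialization. Then
\begin{equation}\label{eq:index-basic}
 \varepsilon(\gamma)=(-1)^{\mu_m(\gamma)-n},\qquad
 \mu_m(\gamma)=\mu_{m+h}(\gamma)+2c_B.
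\end{equation}
The second identity holds because a homotopy from the $(m+h)$-fold fiber to
the $m$-fold fiber projects to a sphere of Chern number $c_B$; compare
\cite[Lemma~3.1]{Xie26}. It also holds for the mean indices. Put
\[
 \vartheta=\frac{2c_B}{h},\qquad \hmu(\gamma)=\hmu_m(\gamma)+\vartheta m.
\]
The number $\hmu(\gamma)$ is independent of the choice of $m$, satisfies
$\hmu(\gamma^\ell)=\ell\hmu(\gamma)$, and is the usual mean index when
$\gamma$ is contractible.

Suppose that all iterates of $\gamma$ are nondegenerate. By the index
iteration formula (see \cite{Lo02} or \cite[Section~2.1]{CGG26b}), there
are irrational numbers $\theta_1,\dots,\theta_k$, with $0\le k\le n$, such
that
\begin{equation}\label{eq:iteration}
 \mu_m(\gamma^\ell)
 =\ell\hmu(\gamma)-\vartheta m+\sum_{i=1}^k\bigl(1-2\{\ell\theta_i\}\bigr)
\end{equation}
whenever $\gamma^\ell$ represents $\ff^m$. Here $\{\cdot\}$ denotes the
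fractional part.

The \emph{Ces\`aro mean} of a function $G$ on $(0,\infty)$ is
$\lim_{Y\to\infty}Y^{-1}\int_0^YG(y)\,dy$, when this limit exists.

\begin{lemma}\label{lem:progression}
Let $\gamma$ be as above, with $\hmu(\gamma)\ne0$ of sign $\sigma$. Suppose
that $1\le\ell\le2h$ and that $\gamma^\ell$ represents $\ff^m$. Let $N(y)$
be the number of integers $i\ge0$ with $|\mu_m(\gamma^{\ell+2hi})|\le y$.
Then the function
\[
 N(y)-\frac{y+\sigma\vartheta m}{2h|\hmu(\gamma)|}
\]
is bounded and has Ces\`aro mean $\frac12-\frac{\ell}{2h}$.
\end{lemma}

\begin{proof}
By \eqref{eq:iteration}, $\sigma\mu_m(\gamma^{\ell+2hi})=y_i+\delta_i$,
where $y_i=(\ell+2hi)|\hmu(\gamma)|-\sigma\vartheta m$ and the $\delta_i$
are bounded. Weyl's equidistribution theorem gives
$\sum_{i\le I}\delta_i=o(I)$. Let $N_0(y)$ be the number of $i\ge0$ with
$y_i\le y$. Then $N-N_0$ is bounded, and
\[
 \int_0^Y(N-N_0)\,dy=-\sum_{y_i\le Y}\delta_i+O(1)=o(Y).
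\]
For large $y$ we have $N_0(y)=\lfloor x-\ell/2h\rfloor+1$, where
$x=(y+\sigma\vartheta m)/(2h|\hmu(\gamma)|)$. The lemma follows.
\end{proof}

Now let $\alpha$ be nondegenerate with finitely many simple closed orbits.
For each simple orbit that has an iterate with contractible projection to
$B$, take the least such iterate. Denote the resulting finite set of orbits
by $\Gamma$. If $B$ is simply connected, $\Gamma$ is the set of simple
orbits. For $\gamma\in\Gamma$, the class and the sign of $\gamma^\ell$
depend only on $\ell$ modulo $2h$. Let $P_m$ be the set of pairs
$(\gamma,\ell)$ with $\gamma\in\Gamma$ and $1\le\ell\le2h$ such that
$\gamma^\ell$ is good and represents $\ff^m$. For such a pair $\gamma$ is
good as well, so $\varepsilon(\gamma^\ell)=\varepsilon(\gamma)$.
The Hurwitz zeta function $\sum_{i\ge0}(i+x)^{-s}$ takes the value
$\frac12-x$ at $s=0$, and hence
\begin{equation}\label{eq:eta-explicit}
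 \eta_\alpha(m)=\sum_{(\gamma,\ell)\in P_m}
 \varepsilon(\gamma)\Bigl(\frac12-\frac{\ell}{2h}\Bigr).
\end{equation}
For $0<m<h$, the substitution $\ell\mapsto2h-\ell$ is a bijection from
$P_m$ to $P_{h-m}$. Therefore
\begin{equation}\label{eq:eta-odd}
 \eta_\alpha(h-m)=-\eta_\alpha(m).
\end{equation}

\subsection{Floer trajectories in the symplectization}\label{subsec:floer}

We work in $SM=(0,\infty)\times M$ with the exact symplectic form
$\Omega=d(r\beta)$. Floer theory in a symplectization is developed in
\cite[Section~9.5]{CO18}, and for prequantization bundles with $c_B\ge2$ in
\cite{BKK23}. We need more general Hamiltonians, an equivariant product,
and the case $c_B=1$. We therefore prove the required compactness
statement. The proof uses positivity of intersections with the zero section
of a negative line bundle, as in \cite{AK22}.

Our convention is $\Omega(X_H,\cdot)=-dH$, so that $X_r=R_\beta$ generates
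the circle action. A Hamiltonian $H:\R/\Z\times SM\to\R$ is
\emph{admissible} if
\[
 H_t=a_-(t)\,r\quad\text{for small }r,\qquad
 H_t=a_+(t)\,r-a_0(t)\quad\text{for large }r,
\]
where $\int_0^1a_+\,dt$ is irrational. The action of a loop $x$ is
$\cA_H(x)=\int x^*(r\beta)-\int H_t(x)\,dt$. For a one-periodic orbit,
\begin{equation}\label{eq:action}
 \cA_H(x)=\int_0^1(r\partial_rH_t-H_t)(x(t))\,dt.
\end{equation}
Orbits near $r=0$ have action zero, and there are none near $r=\infty$.
Thus the orbits of positive action lie in a compact set.

Let $E\to B$ be the Hermitian line bundle with unit circle bundle
$\widehat M$, and identify $B$ with its zero section. Setting $r=|z|^2$
identifies $E\setminus B$ with the cover $(0,\infty)\times\widehat M$ of
$SM$. Fix a generic $\omega$-compatible almost complex structure $J_B$.
Together with the connection and the complex structure of the fibers, it
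defines a circle-invariant almost complex structure $J_0$ on $E$, which
descends to $SM$. We use $\Omega$-compatible almost complex structures on
$SM$ that equal $J_0$ outside a compact set.

We consider the moduli spaces that define the Floer differential,
continuation maps and homotopies between them, and the $\Z/p$-equivariant
differential and pair-of-pants product of \cite{Se15,SZ21}. In each case
the domain has genus zero and one output, and the data may depend on
finitely many parameters. Outside a compact subset of $SM$, the Hamiltonian
term is $R_\beta$ tensored with a one-form on the domain. In continuation
maps the slope $a_+$ never decreases from input to output, so the maximum
principle bounds $r$ from above on every moduli space.

We call such a moduli space \emph{positive} if the usual energy estimate
forces its asymptotic orbits, and all orbits at which it could break, to
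lie in ranges of positive action in which every orbit is nondegenerate.

\begin{lemma}\label{lem:compactness}
For generic data, every positive moduli space of expected dimension at most
one is compact up to breaking into regular solutions in $SM$.
\end{lemma}

\begin{proof}
Let $u_\nu$ be a sequence in such a moduli space. The pullback of the
covering $\widehat M\to M$ by $u_\nu$ is determined by the asymptotic
orbits. We may therefore view the $u_\nu$ as sections of a fixed flat
bundle with fiber $E$ and structure group $\Z/h$. These sections avoid $B$.
The almost complex structures, the Hamiltonian vector fields, and the form
$r\beta$ extend smoothly over $B$. The extension of $\Omega$ is exact and
nonnegative on complex lines.

Choose a function $\tilde r(r)$ with positive derivative such that
$\tilde r(0)>0$ and $\tilde r=r$ outside the region near $B$ where the data
are standard. The form $d(\tilde r\beta)$ extends to a symplectic form on
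$E$ compatible with our almost complex structures. The Floer equation is
Hamiltonian for this form too, with $a_-\tilde r$ in place of $a_-r$.
Since the $u_\nu$ avoid $B$, Stokes' theorem bounds their energies with
respect to it.

The action estimate for $r\beta$ remains valid in $E$, and orbits on or
near $B$ have action zero. By positivity, the sequence can break only at
nondegenerate orbits away from $B$. Gromov--Floer compactness \cite{HS95}
now gives a subsequence converging to a broken solution with sphere
bubbles. We call its nonspherical components \emph{principal}.
Every bubble has zero $\Omega$-area and hence lies in $B$.

A principal component $v$ meets $B$ in finitely many points, with positive
multiplicities, because its normal part near $B$ solves a linear
Cauchy--Riemann equation. Let $A_z\in\pi_2(B)$ be the total class of the
bubbles attached to $v$ at a point $z$. We have $A_z\cdot B=-e(A_z)$, and
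the $u_\nu$ avoid $B$. So the local intersection number of $v$ with $B$ at
$z$ is $d_z=e(A_z)$. In particular, if there are no bubbles, the limit lies
in $SM$.

Principal components pass through the compact set where the data may be
perturbed. They are therefore regular for generic data, whether or not they
meet $B$ \cite{FHS95}. As $c_1(TE)=(c_B-1)e$ on spheres, the dimensions of
their moduli spaces add up to at most
\[
 1-2(c_B-1)\sum_zd_z.
\]
This excludes bubbles when $c_B\ge2$.

Let $c_B=1$, and suppose that a bubble occurs at $z$. If $d_z\ge2$, then
$v$ meets $B$ with multiplicity at least two. If $d_z=1$, then $v$ meets a
$J_B$-holomorphic sphere of Chern number one. Such spheres are simple, so
they sweep out the image of a manifold of dimension $2n-2$, which has
codimension four in $E$. In both cases $v$ satisfies a condition of
codimension two in its moduli space. These conditions are cut out
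transversally for generic data, since the universal linearized operator
remains surjective on sections whose first jet vanishes at $z$; see
\cite[Section~6]{CM07}. They therefore do not occur in a moduli space of
dimension at most one.
\end{proof}

\subsection{Filtered symplectic homology}\label{subsec:SH}

Let $\zeta=\exp(2\pi i/p)$. We denote by $\cO$ the local system on $M$ with
fiber $\Z[\zeta]$ on which $g\in\pi_1(M)$ acts by $\zeta^{w(g)}$. It fits
into an exact sequence
\begin{equation}\label{eq:coefficients}
 0\longrightarrow\cO\xrightarrow{\ 1-\zeta\ }\cO
 \longrightarrow\F_p\longrightarrow0,
\end{equation}
in which $\F_p$ is a constant system. We use coefficients
$\K\in\{\F_p,\cO\}$, pulled back to the loop space by evaluation at $t=0$.

Let $H$ be admissible, and let $0<a<b$ lie outside its action spectrum.
After a small compactly supported perturbation, the orbits in the class
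$\ff^m$ with action in $(a,b)$ generate a complex $\CF_m^{(a,b)}(H;\K)$.
We grade it by the Conley--Zehnder index in the trivialization of
$T(SM)=\mathbb C\oplus\xi$ associated with the integer $m$. The
differential lowers the action and has degree $-1$. Write
$\HF_m^{(a,b)}(H;\K)$ for the homology. There are long exact sequences for
triples $a<b<c$ and for \eqref{eq:coefficients}, and hence \emph{natural
maps} that raise the endpoints of the interval.

The following properties have their usual proofs, because all the moduli
spaces involved are positive and Lemma~\ref{lem:compactness} applies.

\begin{enumerate}
\item[(F1)] If $H\le K+c$ with $c\ge0$, there is a continuation map
$\HF_m^{(a,b)}(H)\to\HF_m^{(a+c,b+c)}(K)$. These maps are compatible with
composition and with the natural maps, and they are the natural maps when
$H=K$.
\item[(F2)] Let $H\le K$. The continuation map with $c=0$ is an isomorphism
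in each of two cases. In the first, $K-H$ is bounded, and $a,b$ avoid the
spectra of all $(1-s)H+sK$, $0\le s\le1$. In the second, $H=K$ near every
orbit of $H$ or $K$ with action in $[a,b]$.
\item[(F3)] Let $\psi_t$ be a Hamiltonian loop based at the identity which
acts through the circle action near both ends of $SM$. Then
$x(t)\mapsto\psi_t(x(t))$ identifies the Floer complexes of the isotopies
$\varphi_H^t$ and $\psi_t\varphi_H^t$; see \cite{Se97}.
\end{enumerate}
The first case of (F2) follows from (F1) by subdividing the path. In the
second, the chain map is triangular with respect to the action, and the
constant solutions give an invertible diagonal. We use (F3) for two kinds
of loops, both of which preserve the action of orbits. The first
reparametrizes time: if $H$ is autonomous and $\int_0^1\phi\,dt=1$, then
$\HF_m(H)\cong\HF_m(\phi(t)H)$. The second runs $d$ times through the
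circle action. It carries the trivialization associated with $m$ to the one
associated with $m+d$, so it maps $\HF_m$ to $\HF_{m+d}$ and preserves
degrees.

We say that a supporting form $\alpha=f\beta$ has \emph{finite type} if it
is nondegenerate with finitely many simple closed orbits, or if
$\alpha=\beta$. Its spectrum is then a finite union of sets $T\mathbb N$.
Put $\rho=r/f$, so that $X_\rho=R_\alpha$ on each level of $\rho$. For
$0<a<b$ outside $\Spec(\alpha)$, define
\[
 \SH_m^{(a,b)}(\alpha;\K)=\varinjlim_H\HF_m^{(a,b)}(H;\K),
\]
where $H$ runs over the autonomous admissible Hamiltonians $H\ge0$ that
vanish near $\{\rho\le1\}$.

Given $0<\delta<1$ and $A>0$, we call such a Hamiltonian
\emph{$(\delta,A)$-adapted} if it has the following two properties.
On $\{\rho\le2\}$ it equals a convex function $F(\rho)$, with $F''>0$ where
$F>0$ and with $F'(1+\delta)>A$. On $\{\rho\ge2\}$ it satisfies
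$r\partial_rH-H>A$. By \eqref{eq:action}, its orbits with action in $(0,A)$
lie in $\{1<\rho<1+\delta\}$. They correspond to closed Reeb orbits of
$\alpha$, and an orbit of period $T$ has action in $[T,(1+\delta)T]$.

\begin{lemma}\label{lem:adapted}
If $A>b$ and $\delta$ is sufficiently small, then
$\HF_m^{(a,b)}(H;\K)\to\SH_m^{(a,b)}(\alpha;\K)$ is an isomorphism for
every $(\delta,A)$-adapted $H$.
\end{lemma}

\begin{proof}
Put $Q=r\partial_rH-H$, so that $\partial_r(H/r)=Q/r^2$. Given $F$, extend
$Q$ over $\{\rho\ge2\}$ so that it exceeds $A$, is constant for large $r$,
and $\int_0^\infty Qr^{-2}\,dr$ is the same irrational number on all rays.
This produces an adapted $H$ with $H\ge F(2)\rho/2$ on $\{\rho\ge2\}$.
Hence the adapted Hamiltonians are cofinal.

Choose $\delta$ so that no interval $[T,(1+\delta)T]$ with
$T\in\Spec(\alpha)$ contains $a$ or $b$. Let $H\le K$ be adapted. By adding
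to $H$ a convex function of $r$ supported far out, we obtain an adapted
$H'$ with $H\le H'\le K$ and with $K-H'$ bounded. The second case of (F2)
applies to $H\le H'$. The first applies to $H'\le K$, because convex
combinations of $H'$ and $K$ are adapted.
\end{proof}

For arbitrary $0\le a<b$, we write $\SH_m^{(a,b]}$ for
$\SH_m^{(a+\epsilon,b+\epsilon)}$ with $\epsilon>0$ small. From now on, all
action intervals for $\SH$ are half-open. The part of degree $j$ is denoted
by $\SH^I_{m,j}$. By \eqref{eq:index-basic},
\begin{equation}\label{eq:regrading}
 \SH^I_{m+h,j}=\SH^I_{m,j+2c_B}.
\end{equation}
Finally, the group
\begin{equation}\label{eq:total}
 \SH^+_{m,j}(\K)=\varinjlim_b\SH_{m,j}^{(0,b]}(\alpha;\K)
\end{equation}
does not depend on $\alpha$, by the standard argument \cite{Gu17,CO18}.
Namely, $\alpha\le\alpha'$ gives an inclusion of direct systems and hence a
map $\SH^I_m(\alpha')\to\SH^I_m(\alpha)$. For $\alpha'=c\alpha$, the
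Liouville flow identifies it with the natural map
$\SH_m^{I/c}(\alpha)\to\SH^I_m(\alpha)$, which becomes an isomorphism in
\eqref{eq:total}. One then interlaces multiples of $\alpha$ and $\beta$.

\subsection{Local homology and the defect}\label{subsec:local}

Let $\alpha$ have finite type. For $T\in\Spec(\alpha)$, put
$\Loc_m(T;\K)=\SH_m^{(T-\epsilon,T]}(\alpha;\K)$ with $\epsilon>0$ small.
This group is the homology of the Morse--Bott manifold of orbits of period
$T$ in the class $\ff^m$, with coefficients in $\K$ twisted by the
orientation system; see \cite{BO09} and \cite[Appendix~B]{KvK16}.
We write $\len$ for the length of a $\Z[\zeta]$-module. For a vector space
over $\F_p$, the length is the dimension.

\begin{lemma}\label{lem:local}
The numbers $\dim\Loc_m(T;\F_p)$ are bounded independently of $m$ and $T$.
If $p\nmid m$, the following hold.
\begin{enumerate}
\item For nondegenerate $\alpha$, $\len\Loc_{m,j}(T;\cO)$ is the number of
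good orbits $\gamma$ in the class $\ff^m$ with $\cA(\gamma)=T$ and
$\mu_m(\gamma)=j$.
\item For $\alpha=\beta$ and $T=m+dh>0$, we have
$\Loc_{m,j}(T;\cO)\cong H_{j+n-2c_Bd}(B;\F_p)$.
\item In both cases, $\dim\Loc_m(T;\F_p)=2\len\Loc_m(T;\cO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\gamma_0^\ell$ be nondegenerate, with $\gamma_0$ simple. It
contributes the twisted homology of the circle $\gamma_0$, shifted by
$\mu_m(\gamma)$. The orientation system is trivial exactly when $\gamma$ is
good. Over $\F_p$, this contribution has dimension at most two.

Suppose that $p\nmid m$. Since $\ell w(\gamma_0)\equiv m\pmod h$, neither
$\ell$ nor $w(\gamma_0)$ is divisible by $p$. If $\gamma$ is good, it
contributes $\Z[\zeta]/(1-\zeta^{w(\gamma_0)})\cong\F_p$ in degree
$\mu_m(\gamma)$ for $\K=\cO$, and a space of dimension two for $\K=\F_p$.
If $\gamma$ is bad, then $\ell$ is even and so $p$ is odd. Then
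$1+\zeta^{w(\gamma_0)}$ is a unit in $\Z[\zeta]$ and $2$ is a unit in
$\F_p$, so both contributions vanish.

For $\alpha=\beta$, the Morse--Bott manifold is $M$ and the shift is
$2c_Bd-n$. The orientation system is trivial: over any loop in $M$, a
unitary trivialization of $TB$ makes the asymptotic operators constant.
The homology of a fiber with coefficients in $\cO$ is $\F_p$ in degree
zero, so $H_*(M;\cO)\cong H_*(B;\F_p)$. The Euler class vanishes modulo
$p$, so $\dim H_*(M;\F_p)=2\dim H_*(B;\F_p)$.
\end{proof}

Suppose that $\K=\F_p$ or $p\nmid m$, so that the local groups have finite
length. The \emph{defect} of a bounded interval $I$ is
\[
 \df_m(I;\K)=\sum_{T\in I}\len\Loc_m(T;\K)-\len\SH_m^I(\alpha;\K).
\]
If $\partial:\SH_m^{(b,c]}\to\SH_m^{(a,b]}$ is the connecting homomorphism,
exactness gives
\[
 \df_m((a,c])=\df_m((a,b])+\df_m((b,c])+2\len\operatorname{im}\partial.
\]
Hence the defect is nonnegative and increases with $I$. Moreover,
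\begin{equation}\label{eq:no-connecting}
 \df_m(I)=0\ \Longrightarrow\
 \partial=0\text{ for any two adjacent subintervals of }I.
\end{equation}
The long exact sequence of \eqref{eq:coefficients} gives
$\dim\SH^I_m(\F_p)\le2\len\SH^I_m(\cO)$. With Lemma~\ref{lem:local}(iii),
this yields
\begin{equation}\label{eq:defect-comparison}
 2\df_m(I;\cO)\le\df_m(I;\F_p)\qquad(p\nmid m).
\end{equation}

\section{Comparison of the fiber classes}\label{sec:comparison}

Throughout this section, $\alpha$ has finite type.

\subsection{The circle action}

For $I=(a,b]$ and $I'=(a',b']$, write $I\le I'$ if $a\le a'$ and $b\le b'$.
In that case, let $\rk_{m,j}(I,I')$ be the length of the image of the
natural map $\SH^I_{m,j}(\alpha;\K)\to\SH^{I'}_{m,j}(\alpha;\K)$.

\begin{proposition}\label{prop:interleaving}
There is a constant $C_0$, depending only on $\alpha$, with the following
property. Let $m,m'\in\Z$ and $C=C_0|m-m'|$. For all intervals $I\le I'$
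contained in $(C,\infty)$, all $j\in\Z$, and both choices of $\K$,
\begin{equation}\label{eq:interleaving}
 \rk_{m,j}(I-C,I'+C)\le\rk_{m',j}(I,I').
\end{equation}
\end{proposition}

\begin{proof}
Fix nonnegative functions $\phi_1,\phi_2$ on $\R/\Z$ of integral one,
supported in $(0,\frac12)$ and $(\frac12,1)$, respectively. Fix a convex
function $\kappa(r)\ge0$ that vanishes near $\{\rho\le2\}$ and has slope
one for large $r$. Set $C_0=\max\phi_2\cdot\sup|r-\kappa(r)|$.

Write $\{m,m'\}=\{m_0,m_1\}$ with $d=m_1-m_0\ge0$. By
Lemma~\ref{lem:adapted}, one $(\delta,A)$-adapted Hamiltonian $H$ computes
symplectic homology in all four intervals in \eqref{eq:interleaving}.
Consider the admissible Hamiltonians
\[
 K_0=\phi_1(t)H+d\,\phi_2(t)\,r,\qquad
 K_1=\phi_1(t)H+d\,\phi_2(t)\,\kappa(r).
\]
Let $J$ be one of the four intervals. The isotopy of $K_0$ is the isotopy
of $\phi_1H$ composed with the loop generated by $d\,\phi_2(t)\,r$. By
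(F3),
\begin{equation}\label{eq:K0}
 \HF^J_{m_1}(K_0)\cong\HF^J_{m_0}(\phi_1H)\cong\SH^J_{m_0}(\alpha).
\end{equation}

The flow of $K_1$ preserves $\{\rho\le2\}$, and $K_1=\phi_1H$ near this
set. Since $r\kappa'-\kappa\ge0$, formula \eqref{eq:action} shows that
every orbit of $K_1$ or $\phi_1H$ in $\{\rho>2\}$ has action greater than
$A$. The second case of (F2), followed by (F3), gives
\begin{equation}\label{eq:K1}
 \HF^J_{m_1}(K_1)\cong\HF^J_{m_1}(\phi_1H)\cong\SH^J_{m_1}(\alpha).
\end{equation}
The isomorphisms \eqref{eq:K0} and \eqref{eq:K1} preserve degrees and
commute with the natural maps.

We have $|K_0-K_1|\le C$. By (F1), there are continuation maps in both
directions that shift the action by $C$, and their composites are natural
maps. Hence the natural map from $I-C$ to $I'+C$ factors as
\[
 \SH^{I-C}_{m,j}\longrightarrow\SH^{I}_{m',j}\longrightarrow
 \SH^{I'}_{m',j}\longrightarrow\SH^{I'+C}_{m,j},
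\]
where the middle arrow is the natural map.
\end{proof}

\subsection{The Smith inequality}

Let $\widehat R$ be the completed Tate cohomology of $\Z/p$ with
coefficients in $\F_p$. It has dimension two over $\F_p((u))$.
For an exact symplectomorphism $\varphi$ of a Liouville domain and a
generic interval $I$, Shelukhin and Zhao \cite[Theorem~1]{SZ21} prove that
the equivariant pair-of-pants product induces an isomorphism
\[
 \HF^I(\varphi;\F_p)\otimes\widehat R\ \cong\
 \widehat{\HF}{}^{\,pI}_{\Z/p}(\varphi^p);
\]
the case $p=2$ goes back to Seidel \cite{Se15}. They show that the product
is a filtered chain map and then use the following local statement. At a
fixed point that is nondegenerate for $\varphi$ and $\varphi^p$, the local
product is an isomorphism on Tate homology, whereas simple $p$-periodic
orbits have zero local Tate homology. The local statement involves only a
neighborhood of the orbit, and we use it as it stands. As $SM$ is not a
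Liouville domain, we go through the global step.

\begin{proposition}\label{prop:smith}
Let $0<a<b$ satisfy $pa>(p-1)b$. For every $m\in\Z/h$,
\begin{equation}\label{eq:smith}
 \dim\SH_m^{(pa,pb]}(\alpha;\F_p)\ge
 \sum_{\substack{m'\in\Z/h\\ pm'=m}}\dim\SH_{m'}^{(a,b]}(\alpha;\F_p).
\end{equation}
\end{proposition}

\begin{proof}
After increasing $a$ and $b$ slightly, we may assume that they are generic.
If $H$ is $(\delta,A)$-adapted, then $pH$ is $(\delta,pA)$-adapted. By
Lemma~\ref{lem:adapted}, it suffices to prove the inequality for the Floer
homologies of $H$ and of its $p$th iterate $H^{\#p}=pH$.
Choose a generic $a'$ with $0<a'<pa-(p-1)b$. Perturb $H$ so that the orbits
of $H$ and $H^{\#p}$ with action greater than $a'$ are nondegenerate.
For the moment we include all free homotopy classes.

Let $D$ be the quotient of $\CF^{(a',b)}(H)^{\otimes p}$ by the monomials
of total action less than $pa$. The group $\Z/p$ acts on $D$ by cyclic
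permutations. Consider a pair of pants with $p$ inputs of action less than
$b$ and an output of action greater than $pa$. If it breaks at the output,
the intermediate orbit has action in $(pa,pb)$. If it breaks at an input,
the intermediate orbit has action in $(a',b)$. Thus the moduli spaces of
the equivariant product are positive, as are those of the equivariant
differential. By Lemma~\ref{lem:compactness}, they define a filtered chain
map $\mathcal P$ from the Tate complex of $D$ to the Tate complex of
$\CF^{(pa,pb)}(H^{\#p})$.

The action filtrations are finite. Only solutions of small energy
contribute to the associated graded map, and they stay near the orbits.
Monomials not of the form $x^{\otimes p}$ span free $\F_p[\Z/p]$-modules,
which have zero Tate homology. By the local statement, the associated
graded map is a quasi-isomorphism, and hence so is $\mathcal P$.

For $m'\in\Z/h$, the monomials all of whose factors represent $\ff^{m'}$
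span a direct summand $D_{m'}$ of the complex $D$. The projection
$D_{m'}\to\CF^{(a,b)}_{m'}(H)^{\otimes p}$ is onto. Its kernel is spanned
by monomials not of the form $x^{\otimes p}$, so it is free. By the
quasi-Frobenius isomorphism \cite[Section~3]{SZ21}, the Tate homology of
$D_{m'}$ is $\HF^{(a,b)}_{m'}(H)\otimes\widehat R$.

Since $\ff$ is central, $\mathcal P$ sends $D_{m'}$ into the class
$\ff^{pm'}$. Thus the sum of the groups
$\HF^{(a,b)}_{m'}(H)\otimes\widehat R$ with $pm'=m$ injects into the Tate
homology of $\CF_m^{(pa,pb)}(H^{\#p})$. By the spectral sequence of the
$u$-adic filtration, the latter has dimension at most
$2\dim\HF_m^{(pa,pb)}(H^{\#p})$ over $\F_p((u))$.
\end{proof}

\section{Vanishing of the mean defect}\label{sec:defect}

We continue to assume that $\alpha$ has finite type.

\subsection{Logarithmic means}

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. For a bounded
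measurable function $G$ on $(0,\infty)$, set
\[
 \langle G\rangle=\lim_{N\to\mathcal U}\frac1{\log N}\int_1^NG(a)\,\frac{da}a.
\]
This is a positive linear functional that depends only on the values of $G$
near infinity. It is unchanged when $G(a)$ is replaced by $G(\tau a+c)$
with $\tau>0$, since the integral changes by a bounded amount. Integration
by parts shows that it equals the Ces\`aro mean whenever the latter exists.
We call a set \emph{negligible} if its indicator function has mean zero.
Bounded sets and finite unions of negligible sets are negligible.

\begin{proposition}\label{prop:defect}
Let $p\nmid m$ and $L>0$. For both choices of $\K$, the set of $a$ with
$\df_m((a,a+L];\K)\ne0$ is negligible.
\end{proposition}

\begin{proof}
By \eqref{eq:defect-comparison}, it suffices to treat $\K=\F_p$. In this
proof we ignore degrees and let $m$ range over $\{0,\dots,h-1\}$.

\textit{Step 1.} Consider the barcode of the persistence module
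$t\mapsto\SH_m^{(0,t]}$. By the long exact sequence, $\dim\SH_m^I$ is the
number of bars with exactly one endpoint in $I$. In particular,
$\dim\Loc_m(T)$ is the number of endpoints at $T$. It follows that
$\df_m(I)$ is twice the number of bars with both endpoints in $I$.

By Lemma~\ref{lem:local}, the number of endpoints in an interval of given
length is uniformly bounded. We may therefore take means in the variable
$a$ and define
\[
 d_m(L)=\bigl\langle\dim\SH_m^{(a,a+L]}\bigr\rangle,\qquad
 s_m(L)=\bigl\langle\df_m((a,a+L])\bigr\rangle.
\]
The sum $d_m(L)+s_m(L)$ is the mean number of endpoints in $(a,a+L]$. It is
additive and nondecreasing in $L$, and hence linear. For $0<t<b-a$,
counting bars gives
\[
 \df_m((a,b+t])+\df_m((a+t,b])\ge\df_m((a,b])+\df_m((a+t,b+t]).
\]
Thus $s_m$ is midpoint convex. Being nondecreasing, it is convex.

We also have
\begin{equation}\label{eq:small-L}
 s_m(L)=O(L^2)\qquad(L\to0).
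\end{equation}
Indeed, an interval of nonzero defect contains two distinct points of
$\Spec(\alpha)$, which is a finite union of sets $T\mathbb N$. For small
$L$, this requires $(a,a+L]$ to meet two such sets $T\mathbb N$ and
$T'\mathbb N$ with $T/T'$ irrational. By equidistribution, the set of these
$a$ has density $L^2/(TT')$.

The function $d_m$ is nonnegative and concave, and tends to zero as
$L\to0$. Put
\[
 \nu_m=\lim_{L\to\infty}\frac{d_m(L)}{L},\qquad g_m(L)=d_m(L)-\nu_mL.
\]
Then $g_m$ is concave and $g_m(L)=o(L)$ as $L\to\infty$. So $g_m$ is
nondecreasing and nonnegative. If $g_m=0$, then $s_m$ is linear, and
$s_m=0$ by \eqref{eq:small-L}. It remains to prove that $g_m=0$ for
$p\nmid m$.

\textit{Step 2.} Let $C$ be as in Proposition~\ref{prop:interleaving}, and
let $I=(a,b]$ with $a>C$. The natural map $\SH_m^{I-C}\to\SH_m^{I+C}$
factors through the interval $(a-C,b+C]$. Its kernel therefore has
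dimension at most
\[
 \dim\SH_m^{(b-C,b+C]}+\dim\SH_m^{(a-C,a+C]}\le C_1,
\]
where $C_1$ is independent of $a,b,m,m'$. Summing \eqref{eq:interleaving}
with $I'=I$ over all degrees gives
$\dim\SH_{m'}^I\ge\dim\SH_m^{I-C}-C_1$. Hence
$|d_m(L)-d_{m'}(L)|\le C_1$ for all $L$. Thus $\nu_m$ is independent of
$m$, and
\begin{equation}\label{eq:g-close}
 |g_m(L)-g_{m'}(L)|\le C_1.
\end{equation}

\textit{Step 3.} Apply Proposition~\ref{prop:smith} with $b=a+L$ and take
means. If $p\mid m$, the congruence $pm'\equiv m\pmod h$ has exactly $p$
solutions. The linear terms therefore cancel, and
\begin{equation}\label{eq:g-smith}
 g_m(pL)\ge\sum_{pm'\equiv m}g_{m'}(L)\qquad(p\mid m).
\end{equation}
For $m=0$, this inequality and \eqref{eq:g-close} give
\[
 g_0(pL)-C_1\ge p\bigl(g_0(L)-C_1\bigr).
\]
If $g_0(L)>C_1$ for some $L$, iteration contradicts $g_0(L)=o(L)$. So
$g_0\le C_1$, and every $g_m$ has a finite limit $g_m(\infty)\ge0$.
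Let $L\to\infty$ in \eqref{eq:g-smith} and sum over the multiples $m$ of
$p$. We obtain
\[
 \sum_{p\mid m}g_m(\infty)\ge\sum_{m=0}^{h-1}g_m(\infty).
\]
Hence $g_m(\infty)=0$, and so $g_m=0$, whenever $p\nmid m$.
\end{proof}

\subsection{Orbits of zero mean index}

In the rest of the paper the coefficients are $\K=\cO$.

\begin{proposition}\label{prop:mean-index}
Let $\alpha$ be nondegenerate and of finite type, and let $p\nmid m$. Every
good closed orbit in the class $\ff^m$ has nonzero mean index.
\end{proposition}

\begin{proof}
Suppose that $\gamma$ is good, represents $\ff^m$, and has
$\hmu(\gamma)=0$. The same holds for all $\gamma^{1+2hi}$, $i\ge0$.
By \eqref{eq:iteration}, there is $K$ such that $|\mu_m|\le K$ on all
orbits of zero mean index in this class. Choose an integer $d$ with
$c_Bd>K$. Put
\[
 m'=m+dh,\qquad C=C_0dh,\qquad L=2C+2h\cA(\gamma).
\]
By Proposition~\ref{prop:defect}, there are arbitrarily large $a$ for which
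$(a-C,a+L+C]$ has zero defect in the class $\ff^m$. Let $I=(a,a+L]$ for
such an $a$.

Let $|j|\le K$. No orbit of zero mean index has $\mu_m=j+2c_Bd$, and only
finitely many other orbits do. For large $a$, \eqref{eq:regrading}
therefore gives $\SH^I_{m',j}=0$. By Proposition~\ref{prop:interleaving},
the natural map $\SH^{I-C}_{m,j}\to\SH^{I+C}_{m,j}$ vanishes.

This map factors through $\SH^J_{m,j}$, where $J=(a+C,a+L-C]$. By
\eqref{eq:no-connecting}, the first factor is onto, the second is
injective, and $\len\SH^J_{m,j}=\sum_{T\in J}\len\Loc_{m,j}(T)$.
Hence $\Loc_{m,j}(T)=0$ for all $T\in J$ and $|j|\le K$. But $J$ has length
$2h\cA(\gamma)$, so it contains the period of some $\gamma^{1+2hi}$. This
contradicts Lemma~\ref{lem:local}(i).
\end{proof}

\subsection{Morse relations}

Let $m$ and $m'$ be integers not divisible by $p$. There are numbers
$0<\tau_1<\dots<\tau_q$ and $K>0$ such that
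\begin{equation}\label{eq:clusters}
 \Loc_{m,j}(T)\oplus\Loc_{m',j}(T)\ne0\ \Longrightarrow\
 \bigl|T-\tau_l|j|\bigr|<K\ \text{ for some }l.
\end{equation}
For nondegenerate $\alpha$, this follows from
Proposition~\ref{prop:mean-index} and \eqref{eq:iteration}, and the
$\tau_l$ are the ratios $\cA(\gamma)/|\hmu(\gamma)|$. For $\alpha=\beta$ it
follows from Lemma~\ref{lem:local}(ii).

Write $V_{m,j}(t)=\SH_{m,j}^{(0,t]}(\alpha)$, and let $T^-$ denote a number
slightly less than $T$. Define
\begin{gather*}
 c_{m,j}=\sum_T\len\Loc_{m,j}(T),\qquad b_{m,j}=\len\SH^+_{m,j},\\
 u_{m,j}=\sum_T\len\ker\bigl(V_{m,j}(T^-)\to V_{m,j}(T)\bigr).
\end{gather*}
By \eqref{eq:clusters}, the numbers $c_{m,j}$ are bounded independently of
$j$. The long exact sequences give the Morse relations
\begin{equation}\label{eq:morse}
 c_{m,j}=b_{m,j}+u_{m,j}+u_{m,j-1}.
\end{equation}
In particular, the error terms $u_{m,j}$ are bounded. We do not show that
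they vanish. The next proposition shows that they are almost always
independent of the class.

\begin{proposition}\label{prop:error}
For all $y$ outside a negligible set, $u_{m,j}=u_{m',j}$ for every integer
$j$ with $\bigl||j|-y\bigr|\le1$.
\end{proposition}

\begin{proof}
Put $K'=K+2\tau_q$ and $J_l=(\tau_ly-K',\tau_ly+K']$. By
Proposition~\ref{prop:defect}, we may assume that $y$ is large and that all
the intervals $J_l$ have zero defect in both classes. Fix $j$ with
$\bigl||j|-y\bigr|\le1$. By \eqref{eq:clusters}, the local homology in
degrees $j-1$, $j$, and $j+1$ is supported in the union of the $J_l$.

Choose numbers $\lambda_l$, independent of $y$, with
$0<\lambda_0<\tau_1<\lambda_1<\dots<\tau_q<\lambda_q$. Put
$I_l=(\lambda_0y,\lambda_ly]$ for $1\le l\le q$. Then
$V_{m,j}(\lambda_0y)=0$ and $V_{m,j}(\lambda_ly)\cong\SH^{I_l}_{m,j}$.

Write $J_l=(a,b]$, and let $T\in J_l$. The kernel of
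$V_{m,j}(T^-)\to V_{m,j}(T)$ is the image of a connecting homomorphism. By
\eqref{eq:no-connecting}, it projects to zero in $\SH_{m,j}^{(a,T^-]}$, so
it lies in the image of $V_{m,j}(a)$. As $t$ crosses $T$, the length of the
image of $V_{m,j}(a)$ in $V_{m,j}(t)$ therefore drops by exactly the length
of this kernel. Hence the values $T\in J_l$ together contribute
\[
 \len\ker\bigl(V_{m,j}(\lambda_{l-1}y)\to V_{m,j}(\lambda_ly)\bigr)
\]
to $u_{m,j}$. Summing over $l$ gives
\begin{equation}\label{eq:u-ranks}
 u_{m,j}=\sum_{l=2}^q
 \bigl(\rk_{m,j}(I_{l-1},I_{l-1})-\rk_{m,j}(I_{l-1},I_l)\bigr).
\end{equation}
The same formula holds for $m'$.

Let $C=C_0|m-m'|$. For large $y$, each point $\lambda_ly$ exceeds $C$ and
has distance greater than $C$ from $J_1,\dots,J_q$. The natural maps from
$I_l-C$ to $I_l$ and from $I_l$ to $I_l+C$ are then isomorphisms in degree
$j$. For $l\le l'$, Proposition~\ref{prop:interleaving} gives
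\[
 \rk_{m,j}(I_l,I_{l'})=\rk_{m,j}(I_l-C,I_{l'}+C)\le\rk_{m',j}(I_l,I_{l'}).
\]
Exchanging $m$ and $m'$ gives equality, and \eqref{eq:u-ranks} completes
the proof.
\end{proof}

\section{Multiplicity of closed Reeb orbits}\label{sec:multiplicity}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:formula}}{Proof of the formula}}

Choose a prime $p$ that divides $h$ but not $m$. It does not divide $h-m$
either. Part (i) is Proposition~\ref{prop:mean-index}, so we turn to (ii).
Let $k\in\{m,h-m\}$.

\textit{Step 1.} We compare $\alpha$ with $\beta$. For $y>0$, put
\[
 X_k^\alpha(y)=\sum_{|j|\le y}(-1)^{j-n}c_{k,j}(\alpha),
\]
and define $X_k^\beta$ in the same way. For either form, \eqref{eq:morse}
gives
\begin{equation}\label{eq:truncated}
 \sum_{|j|\le y}(-1)^j(c_{k,j}-b_{k,j})
 =(-1)^{\lfloor y\rfloor}
 \bigl(u_{k,\lfloor y\rfloor}+u_{k,-\lfloor y\rfloor-1}\bigr).
\end{equation}
By Proposition~\ref{prop:error}, the right-hand side is the same for $k=m$
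and $k=h-m$, outside a negligible set of $y$. The numbers $b_{k,j}$ do not
depend on the contact form. Subtracting \eqref{eq:truncated} for $\beta$
from \eqref{eq:truncated} for $\alpha$, we find that
$X_k^\alpha-X_k^\beta$ is the same for both values of $k$, outside a
negligible set.

Since $0<k<h$, the periods of $\beta$ in the class $\ff^k$ are the numbers
$k+dh$ with $d\ge0$. By Lemma~\ref{lem:local}(ii),
\begin{equation}\label{eq:beta-numbers}
 c_{k,j}(\beta)=\sum_{d\ge0}\dim H_{j+n-2c_Bd}(B;\F_p),
\end{equation}
which is independent of $k$. We conclude that
\begin{equation}\label{eq:counts-agree}
 X_m^\alpha(y)=X_{h-m}^\alpha(y)
 \qquad\text{for all $y$ outside a negligible set.}
\end{equation}

\textit{Step 2.} We determine the leading term. By
Lemma~\ref{lem:local}(i) and \eqref{eq:index-basic}, $X_k^\alpha(y)$ is the
sum of the signs of the good orbits in the class $\ff^k$ with
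$|\mu_k|\le y$. The good orbits in this class are the $\gamma^{\ell+2hi}$
with $(\gamma,\ell)\in P_k$ and $i\ge0$, and they all have nonzero mean
index. Put
\[
 \chi_\pm=\sum_{\substack{(\gamma,\ell)\in P_k\\ \pm\hmu(\gamma)>0}}
 \frac{\varepsilon(\gamma)}{2h|\hmu(\gamma)|}.
\]
By \eqref{eq:iteration},
\[
 \sum_{0\le\pm j\le y}(-1)^{j-n}c_{k,j}(\alpha)=\chi_\pm\,y+O(1).
\]
By \eqref{eq:morse}, these sums differ by bounded amounts from the
corresponding sums for $\beta$. Thus \eqref{eq:beta-numbers} gives the
resonance relations
\begin{equation}\label{eq:resonance}
 \chi_+=\frac{\chi(B)}{2c_B},\qquad\chi_-=0.
\end{equation}

\textit{Step 3.} We determine the constant term. Apply
Lemma~\ref{lem:progression} to every pair in $P_k$, and use
\eqref{eq:eta-explicit} and \eqref{eq:resonance}. The function
$X_k^\alpha(y)-\chi(B)y/(2c_B)$ is bounded, and its Ces\`aro mean is
\[
 \eta_\alpha(k)+\vartheta k(\chi_+-\chi_-)
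 =\eta_\alpha(k)+\frac kh\chi(B).
\]
Two bounded functions that agree outside a negligible set have the same
logarithmic mean. Hence \eqref{eq:counts-agree} gives
\[
 \eta_\alpha(m)+\frac mh\chi(B)=\eta_\alpha(h-m)+\frac{h-m}h\chi(B).
\]
Together with \eqref{eq:eta-odd}, this is \eqref{eq:formula}.\qed

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of the multiplicity bound}}

We may assume that $\alpha$ has finitely many simple closed orbits. Let
$\Gamma^*\subset\Gamma$ consist of the good orbits whose class generates
the group $\langle\ff\rangle$. Their underlying simple orbits are distinct,
and each has an iterate in the class $\ff$. It suffices to bound
$\#\Gamma^*$ from below.

If $m$ is prime to $h$, only the orbits in $\Gamma^*$ occur in
\eqref{eq:eta-explicit}. Write
\[
 \eta_\alpha(m)=\sum_{\gamma\in\Gamma^*}\varepsilon(\gamma)\,z_\gamma(m),
 \qquad
 z_\gamma(m)=\sum_{\ell:\,(\gamma,\ell)\in P_m}
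 \Bigl(\frac12-\frac\ell{2h}\Bigr).
\]
There are exactly two exponents in $[1,2h]$ for which $\gamma^\ell$
represents $\ff^m$, and they differ by $h$.

\textit{Step 1.} Suppose that $h\ge4$ is even. For $m=1$ both exponents are
odd, so both iterates are good. If $\ell$ is the smaller exponent, then
$1\le\ell\le h-1$ and $z_\gamma(1)=\frac12-\frac\ell h$. By
Theorem~\ref{thm:formula},
\[
 \Bigl(\frac12-\frac1h\Bigr)|\chi(B)|=|\eta_\alpha(1)|
 \le\Bigl(\frac12-\frac1h\Bigr)\#\Gamma^*.
\]
Hence $\#\Gamma^*\ge|\chi(B)|$.

\textit{Step 2.} Suppose that $h\ge5$ is odd. Theorem~\ref{thm:formula}
applies to $m=1$ and $m=2$ and gives
\begin{equation}\label{eq:combination}
 \sum_{\gamma\in\Gamma^*}\varepsilon(\gamma)Z_\gamma
 =\Bigl(2-\frac5h\Bigr)\chi(B),\qquad
 Z_\gamma=3z_\gamma(1)+z_\gamma(2).
\end{equation}
We claim that $|Z_\gamma|\le2-5/h$ for every $\gamma\in\Gamma^*$.

First let $\gamma^2$ be good, so that all iterates of $\gamma$ are good.
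Put $x=\ell/h$, where $0<\ell<h$ and $\gamma^\ell$ represents $\ff$. Then
\[
 Z_\gamma=3\bigl(\tfrac12-x\bigr)+\bigl(\tfrac12-\{2x\}\bigr).
\]
This expression changes sign under $x\mapsto1-x$, so we may assume that
$1/h\le x<\frac12$. Then $Z_\gamma=2-5x$ lies in $(-\frac12,2-5/h]$. Since
$2-5/h\ge1$, the claim holds.

Now let $\gamma^2$ be bad, so that exactly the odd iterates of $\gamma$ are
good. Put $x=\ell/(2h)$, where $\ell$ is the odd exponent in $(0,2h)$ for
which $\gamma^\ell$ represents $\ff$. The odd exponent for the class
$\ff^2$ is congruent to $2\ell+h$ modulo $2h$. Hence
\[
 Z_\gamma=3\bigl(\tfrac12-x\bigr)
 +\bigl(\tfrac12-\{2x+\tfrac12\}\bigr).
\]
Again we may assume that $x<\frac12$. If $x<\frac14$, then $x\ge1/(2h)$ and
\[
 0<Z_\gamma=\frac32-5x\le\frac32-\frac5{2h}.
\]
If $x>\frac14$, then $x\ge(h+1)/(4h)$ and
\[
 0<Z_\gamma=\frac52-5x\le\frac54-\frac5{4h}.
\]
Both upper bounds are at most $2-5/h$, because $h\ge5$. This proves the
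claim, and \eqref{eq:combination} gives $\#\Gamma^*\ge|\chi(B)|$.

\textit{Step 3.} Suppose that $h=3$. Then $\eta_\alpha(1)=\chi(B)/6$.
We have $|z_\gamma(1)|=\frac16$ if $\gamma^2$ is good, and
$|z_\gamma(1)|=\frac13$ if it is bad. Thus $\#\Gamma^*\ge|\chi(B)|/2$, and
$\#\Gamma^*\ge|\chi(B)|$ if there are no bad orbits. This completes the
proof of Theorem~\ref{thm:main}.\qed

\medskip
Under the hypotheses of Corollary~\ref{cor:main}, condition
\eqref{eq:standing} holds with $h=|\pi_1(M)|$, and $\chi(B)=b(B)$. The
corollary therefore follows from Theorem~\ref{thm:main}.

\end{document}
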